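\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{xcolor}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{question}{Question}[section]
\newtheorem{observation}{Observation}[section]

\newcommand{\eps}{\epsilon}
\newcommand{\cH}{\mathcal{H}}
\definecolor{BrickRed}{rgb}{0.8,0.25,0.33}
\def\EMPH#1{\emph{\textcolor{BrickRed}{#1}}}

\title{Dynamic Edge Orientation via Local Repairs:\\
From $O(\log n)$ to $\Theta(\log\log n)$ Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When an edge of a sparse network is inserted or deleted, how far must one look in order to restore an orientation of small outdegree? This is the \EMPH{worst-case} round complexity of \emph{fully dynamic edge orientation} in the local-wakeup model of distributed computing. The best known bound has been $O(\log n)$, even for forests. For constant outdegree this is no better than recomputing the orientation from scratch, and it is also the length of the random walks recently used for outerplanar graphs.

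We show that the answer is \EMPH{$\Theta(\log\log n)$}. We give a \EMPH{deterministic} algorithm that maintains outdegree $O(\alpha)$ in every graph of arboricity at most $\alpha$, using $O(\log\log n)$ rounds for every insertion and every deletion. The algorithm works in the LOCAL model, where message sizes are unbounded, and the bound holds for update sequences of up to quasi-polynomial length. We also prove a \EMPH{matching lower bound}, which holds for randomized algorithms and for forests undergoing only insertions.

More generally, we determine the \EMPH{entire tradeoff}: for outdegree $\Delta\ge C\alpha$, where $C$ is an absolute constant, the complexity is $\Theta(\log\log n/\log(\Delta/\alpha))$, up to an additive constant. As a consequence, maintaining a coloring of a dynamic forest with a sufficiently large constant number of colors also takes $\Theta(\log\log n)$ rounds.
\end{abstract}

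\section{Introduction}
\label{sec:intro}

The \emph{outdegree} of an orientation of a graph is the largest number of edges directed out of a single vertex. The \emph{arboricity} of a graph is the least number of forests that cover its edges. A graph of arboricity $\alpha$ has an orientation of outdegree $\alpha$, and none of outdegree less than $\alpha-1$. Brodal and Fagerberg~\cite{BF99} initiated the study of maintaining outdegree $O(\alpha)$ while edges are inserted and deleted, and such orientations have since become a basic tool for dynamic sparse graphs. Throughout, the graph is simple, has $n$ vertices, starts with no edges, and has arboricity at most $\alpha$ at all times. Logarithms are to base $2$.

We study this problem when the graph is a communication network, in the \EMPH{local-wakeup model}~\cite{PPS16,KS18,DNS26}. Each vertex is a processor with a unique $O(\log n)$-bit identifier and a private memory, which records its outgoing edges. An update wakes the two endpoints of the updated edge, and any other processor wakes only when it receives a message. Communication proceeds in synchronous rounds. The cost of an update is the number of rounds until all activity stops, and the next update comes only after that. As in~\cite{PPS16}, we use the LOCAL version of the model, which does not limit message sizes or local computation. Up to a constant factor, the cost is then the \EMPH{radius} of the neighborhood that a repair may read and modify.

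\paragraph{1.1~ Worst-case rounds.~}
Computing an orientation of constant outdegree from scratch takes $\Theta(\log n)$ rounds, already in forests~\cite{BE08}. Parter, Peleg, and Solomon~\cite{PPS16} showed that a dynamic network can do much better \emph{on average}: they maintain outdegree $O(\alpha+\log^* n)$ in $O(\log^* n)$ amortized rounds. In the worst case, however, their algorithm uses $O(\log n)$ rounds. Kaplan and Solomon~\cite{KS18} obtained outdegree $O(\alpha)$ with $O(\log n)$ amortized rounds and short messages, and sketched an $O(\log n)$ worst-case round bound. Most recently, Marques Domingues, Nguyen, and Solomon~\cite{DNS26} obtained constant outdegree with $O(\log n)$ rounds and messages per update w.h.p., for outerplanar and $K_{2,t}$-minor-free graphs.

The worst case is what determines how closely updates may follow one another. Yet all of these worst-case bounds stop at the static complexity, and we are not aware of any superconstant lower bound.

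\begin{question}
\label{q:main}
How many rounds are needed, in the \EMPH{worst case}, to restore outdegree $O(\alpha)$ after one update? Is $o(\log n)$ possible, even for forests?
\end{question}

\paragraph{1.2~ Repairing along a path.~}
The standard repair flips a directed path from the overloaded vertex to a vertex with room for another edge. In the random walk paradigm of~\cite{DNS26}, this path is sampled by following random outgoing edges. The path may have to be long. If two complete $\Delta$-ary trees are oriented away from their roots and the roots are then joined, any repair to outdegree $\Delta$ must reach a leaf, at distance $\Theta(\log_\Delta n)$.

A faster algorithm must therefore never let such a configuration arise. It has to achieve this while being inactive everywhere except near the current update. Deletions make this particularly hard. They let the adversary remove and replace the surroundings of a crowded region without waking it, and so use the same region again and again.

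\paragraph{1.3~ Our contributions.~}
We resolve Question~\ref{q:main}. Our main result is an exponentially faster algorithm, which is deterministic and applies to all graphs of bounded arboricity.

\begin{theorem}[Upper bound]
\label{thm:upper}
There is an absolute constant $C$ such that the following holds for all $\alpha\ge1$, $\Delta\ge C\alpha$ and $N\ge n$. A deterministic algorithm in the local-wakeup LOCAL model maintains outdegree $\Delta$ under any sequence of at most $N$ insertions and deletions that keeps the arboricity at most $\alpha$, using
\[
  O\!\left(1+\frac{\log\log N}{\log(\Delta/\alpha)}\right)
\]
rounds for every update. In particular, for $N\le2^{(\log n)^{O(1)}}$ it maintains outdegree $O(\alpha)$ in $O(\log\log n)$ worst-case rounds.
\end{theorem}

The processors know $n,\alpha,\Delta$ and $N$; they need no clock or update counter. Our second result shows that the bound is \EMPH{tight}, along the whole tradeoff curve.

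\begin{theorem}[Lower bound]
\label{thm:lower}
There is an absolute constant $c>0$ such that the following holds for all sufficiently large $n$, all $\alpha\le n^{1/10}$ and all $\Delta\ge2\alpha$. Consider a randomized algorithm, with private coins, that uses at most $r$ rounds per update, where
\[
  r+1\le c\cdot\frac{\log\log n}{\log(\Delta/\alpha)}.
\]
Then there is a fixed sequence of at most $n^2$ insertions, keeping the arboricity at most $\alpha$, on which the algorithm maintains outdegree $\Delta$ with probability at most $e^{-n^{\Omega(1)}}$.
\end{theorem}

Thus the dynamic complexity is obtained from the static one by replacing $\log n$ with $\log\log n$. For constant $\alpha$, a constant number of rounds is possible exactly when the outdegree is $(\log n)^{\Omega(1)}$. Theorem~\ref{thm:lower} also separates worst-case from amortized complexity: at the outdegree $O(\log^* n)$ for which~\cite{PPS16} use $O(\log^* n)$ amortized rounds, the worst case is $\Omega(\log\log n/\log\log^* n)$.

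Our upper bound is proved in two layers. Layer I is offline. It shows that every update sequence has a \emph{reference} sequence of $O(\alpha)$-orientations that changes only within distance $O(\log\log N)$ of each update. By linear programming duality, an obstruction to this would be a dense graph assembled from different moments of time. Neighborhoods in such a graph grow exponentially, while there are only $O(\log N)$ time scales to account for the growth.

Layer II is the online algorithm, which never sees the reference. It keeps a fractional orientation and a \emph{weight} at every vertex, and after each update it pushes load out of the ball in which the reference may change. The load spreads as a random walk would, with heavy neighbors receiving shares inversely proportional to their weights. The average weight seen by the load drops geometrically, so after $O(\log\log N)$ steps the load can be \EMPH{left wherever it is}, even at a full vertex. The progress made in the first step pays for this.

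\paragraph{Beyond orientations.}
The usual consequences of a low-outdegree orientation inherit our bound.

\begin{corollary}[Forests, labels and colors]
\label{cor:apps}
Under $2^{(\log n)^{O(1)}}$ updates, one can deterministically maintain a decomposition into $O(\alpha)$ forests, adjacency labels of $O(\alpha\log n)$ bits, and a proper $O(\alpha^2)$-coloring, in $O(\log\log n)$ worst-case rounds per update. Conversely, for every constant $k$, maintaining a proper $k$-coloring of a forest requires $\Omega(\log\log n)$ worst-case rounds.
\end{corollary}

\paragraph{Limitations.}
Our algorithm collects an entire ball and performs a long computation on it. It therefore gives no bound on message complexity, where the results of~\cite{KS18,DNS26} remain the best known, and no bound on centralized update time. We also did not optimize $C$. The lower bound has none of these caveats: it applies to any repair that reads and writes only near the update. In particular, it applies to nonuniform walks guided by arbitrary locally maintained information, a direction raised in~\cite{DNS26}.

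\paragraph{1.4~ Further related work.~}
In the centralized setting, Hiken and Wein~\cite{HW26} recently reduced the amortized update time for outdegree $O(\alpha)$ to $O(\alpha\log\log n)$. It was then improved to $O(\log\log n)$~\cite{Dhu26} and to any fixed iterated logarithm~\cite{DENS26}, and a superconstant lower bound was proved in~\cite{Super26}. These results concern the \emph{number} of flips. The online algorithms behind them either run cascades of unbounded radius~\cite{BF99} or act on a vertex of globally maximum outdegree~\cite{BB20}. For insertions into forests, $O(\log\log n)$ flips per update suffice w.h.p.~\cite{BKKPS21}, using a centralized data structure. In the dynamic-LOCAL model of~\cite{AELMSS23}, changes must be local but the algorithm sees the whole graph; our upper bound holds there too, while our lower bound does not apply.

Several ingredients of our proofs come from earlier work. Measuring progress by disagreement with an offline orientation is due to~\cite{BF99}. Dividing time into logarithmically many scales goes back to~\cite{Kowalik07,HTZ14}, and Hiken and Wein~\cite{HW26} first offset these scales by the exponential growth of balls. Rounding fractional orientations is used in~\cite{CR22,CCHHQRS24}, and our moves are modeled on push--relabel~\cite{GT88}. The lower bound combines the high-girth argument of Linial~\cite{Lin92} with the scheduling that simulates sequential local algorithms in LOCAL~\cite{GKM17}; a similar combination gives the sequential lower bound for sinkless orientation in~\cite{BKK23}.

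\paragraph{Organization.}
Section~\ref{sec:layer1} constructs the reference. Section~\ref{sec:layer2} gives the repair rule and proves Theorem~\ref{thm:upper}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}, and Section~\ref{sec:apps} proves Corollary~\ref{cor:apps}. Open questions appear in Section~\ref{sec:conclusion}.

\section{The Upper Bound: Layer I---A Local Reference}
\label{sec:layer1}

Let $G_0,G_1,\ldots,G_T$ be the sequence of graphs, where $G_0$ has no edges and $T\le N$. Update $t$ inserts or deletes an edge $e_t$ and turns $G_{t-1}$ into $G_t$. The \emph{distance} from a vertex to $e_t$ is its distance to the nearer endpoint. It is the same in $G_{t-1}$ and in $G_t$, as a shortest such path does not use $e_t$.

Fix an integer $q\ge2$. Let $\ell$ be the least integer with $q^\ell\ge2\log N+2$, and set
\[
  \rho:=2\ell,\qquad \delta:=3q\alpha .
\]
Let $S_t$ be the set of vertices at distance at most $\rho$ from $e_t$.

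\begin{theorem}[Local reference]
\label{thm:reference}
There are orientations $O_0,\ldots,O_T$ of $G_0,\ldots,G_T$, each of outdegree at most $\delta$, such that every edge that is directed differently in $O_{t-1}$ and $O_t$ has both endpoints in $S_t$.
\end{theorem}

\subsection{Runs and the Dual Graph}

A \emph{run} of an edge $uv$ is a maximal interval $J$ of times such that $uv\in G_t$ for all $t\in J$, and $\{u,v\}\not\subseteq S_t$ whenever $t-1,t\in J$. The runs of an edge partition the times at which it is present. Our task is to choose one direction for each run.

We first do so fractionally. A \emph{splitting} divides one unit between the two endpoints of each run. The \emph{load} of a pair $(v,t)$ is the total amount given to $v$ by the runs that contain $t$. Put $\delta_0:=(q+1)\alpha$.

\begin{lemma}[Dual graph]
\label{lem:dual}
Suppose that no splitting has all loads at most $\delta_0$. Then there is a finite nonempty graph $\cH$, in which every node $a$ is labeled by a vertex $v(a)$ and a time $t(a)$, with the following properties.
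\begin{enumerate}[(i),itemsep=0pt]
\item Every node has degree greater than $\delta_0$.
\item For every edge $ab$ of $\cH$, some run of the edge $v(a)v(b)$ contains both $t(a)$ and $t(b)$. We say that $ab$ \emph{lies over} $v(a)v(b)$.
\item Distinct edges of $\cH$ at the same node lie over distinct edges.
\end{enumerate}
\end{lemma}

\begin{proof}
The load vectors of all splittings form a rational polytope that is disjoint from the set of vectors with all entries at most $\delta_0$. By separation, there are nonnegative integers $\mu(v,t)$ such that every splitting satisfies
\[
  \sum_{v,t}\mu(v,t)\cdot\operatorname{load}(v,t)>\delta_0\sum_{v,t}\mu(v,t).
\]
Write $\mu(v,J):=\sum_{t\in J}\mu(v,t)$. Apply the inequality to the splitting that gives each run $J$ entirely to the endpoint with the smaller value of $\mu(\cdot,J)$. This yields
\begin{equation}
\label{eq:dual}
  \sum_{uv}\ \sum_{\text{runs }J\text{ of }uv}\min\{\mu(u,J),\mu(v,J)\}>\delta_0\sum_{v,t}\mu(v,t).
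\end{equation}

Create $\mu(v,t)$ nodes labeled $(v,t)$. For each run $J$ of each edge $uv$, add a matching of size $\min\{\mu(u,J),\mu(v,J)\}$ between the nodes with labels in $\{u\}\times J$ and those with labels in $\{v\}\times J$. Property (ii) holds by construction. Property (iii) holds because a given time belongs to at most one run of a given edge. By \eqref{eq:dual}, there are more than $\delta_0$ times as many edges as nodes. Repeatedly deleting a node of degree at most $\delta_0$ therefore leaves a nonempty graph, which satisfies (i) as well.
\end{proof}

\subsection{Small Balls Come from a Single Moment}

Call a vertex $v$ \emph{$k$-quiet} on a time interval $[t,t']$ if its distance to $e_s$ exceeds $k$ for every $s$ with $t<s\le t'$. The following facts are immediate.

\begin{observation}
\label{ob:quiet}
\leavevmode
\begin{enumerate}[itemsep=0pt]
\item If $v$ is $k$-quiet on $I$, then the vertices within distance $k$ of $v$, their distances from $v$, and their incident edges do not change during $I$. A vertex at distance $j\le k$ from $v$ is $(k-j)$-quiet on $I$.
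\item If $v$ is $k$-quiet on two intervals that share a time, it is $k$-quiet on their union.
\item Both endpoints of an edge are $(\rho-1)$-quiet on each of its runs.
\end{enumerate}
\end{observation}

For a node $a$ of $\cH$, let $I(a)$ be the smallest interval that contains the times of all nodes within distance $\ell$ of $a$ in $\cH$.

\begin{lemma}[Frozen balls]
\label{lem:frozen}
If a walk in $\cH$ starts at $a$ and has at most $\ell$ edges, then each of its edges lies over an edge that is present throughout $I(a)$.
\end{lemma}

\begin{proof}
Let $a=a_0,a_1,\ldots,a_k$ be such a walk, and write $v_i:=v(a_i)$ and $t_i:=t(a_i)$. Let $J_i$ be the smallest interval containing $t_0,\ldots,t_i$. We prove by induction on $i$ that $v_0$ is $(\rho-i)$-quiet on $J_i$, and that the edges $v_0v_1,\ldots,v_{i-1}v_i$ are present throughout $J_i$. For $i=0$ there is nothing to prove.

Let $i\ge1$. By the induction hypothesis, at time $t_{i-1}$ the vertex $v_0$ is within distance $i-1$ of $v_{i-1}$. By Lemma~\ref{lem:dual}(ii) and Observation~\ref{ob:quiet}(3), $v_{i-1}$ is $(\rho-1)$-quiet between $t_{i-1}$ and $t_i$. Hence $v_0$ is $(\rho-i)$-quiet between these times, and thus on all of $J_i$. The edges $v_0v_1,\ldots,v_{i-1}v_i$ are all present at time $t_{i-1}$, and each has an endpoint within distance $i-1\le\rho-i$ of $v_0$. By Observation~\ref{ob:quiet}(1), they are present throughout $J_i$. This completes the induction.

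The interval $I(a)$ is the union of the intervals $J_k$ over all such walks, and each of them contains $t_0$. So $v_0$ is $\ell$-quiet on $I(a)$. Every edge in question is present at time $t_0$ and has an endpoint within distance $\ell$ of $v_0$, so it is present throughout $I(a)$.
\end{proof}

\subsection{Counting Walks}

\begin{proof}[Proof of Theorem~\ref{thm:reference}]
Suppose that no splitting has all loads at most $\delta_0$, and let $\cH$ be given by Lemma~\ref{lem:dual}. Since $G_0$ has no edges, all times of nodes are positive. For each node $a$, let $t^*(a)$ be the time in $I(a)$ that is divisible by the highest power of $2$. For each time $t$, fix an orientation $D_t$ of $G_t$ with outdegree at most $\alpha$.

Call a walk $a=a_0,a_1,\ldots,a_\ell$ in $\cH$ \emph{descending} if, for every $i$, the orientation $D_{t^*(a)}$ directs the edge $v(a_i)v(a_{i+1})$ towards $v(a_i)$. We count descending walks in two ways.

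\emph{By their first node.} Fix $a$. At each step, the current node has more than $(q+1)\alpha$ incident edges. They lie over distinct edges, which all belong to $G_{t^*(a)}$ by Lemma~\ref{lem:frozen}. At most $\alpha$ of these are directed away from the current vertex. Hence more than $(q\alpha)^\ell$ descending walks start at $a$.

\emph{By their last node.} Fix a node $b$, and consider the descending walks that end at $b$. If such a walk starts at $a$, then $t(b)\in I(a)$. Let $2^j$ be the highest power of $2$ that divides $t^*(a)$. The interval $I(a)$ contains no other multiple of $2^j$, since one of any two consecutive multiples is divisible by $2^{j+1}$. So $t^*(a)$ is the nearest multiple of $2^j$ on one side of $t(b)$. There are thus at most $2\log N+2$ possible values of $t^*(a)$.

Fix one such value $t^*$ and trace the walk backwards from $b$. Each step follows one of the at most $\alpha$ outgoing edges of the current vertex in $D_{t^*}$, and by Lemma~\ref{lem:dual}(iii) this edge determines the next node. Hence at most $(2\log N+2)\alpha^\ell$ descending walks end at $b$.

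Comparing the two counts gives $q^\ell<2\log N+2$, contrary to the choice of $\ell$. So some splitting has all loads at most $\delta_0$. Direct each run away from an endpoint that receives at least half of it. The outdegree is then at most $2\delta_0\le\delta$ at all times. An edge changes direction only when a new run begins while the edge remains present, and then both of its endpoints are in $S_t$.
\end{proof}

\section{The Upper Bound: Layer II---The Repair Rule}
\label{sec:layer2}

The reference of Theorem~\ref{thm:reference} depends on future updates, and we use it only in the analysis. The algorithm uses $\rho$ and $\delta$, together with
\[
  B:=200q\delta,\qquad \theta:=68q\delta,\qquad L:=\lceil3\log N\rceil+1 .
\]
Let $r$ be the least integer with $q^{r-1}\ge4L$, and put $\eps:=1/(nrL)$.

\subsection{Shares, Weights, and Three Moves}
\label{sec:moves}

Each edge $uv$ is divided into two nonnegative \emph{shares}, with $x(u,v)+x(v,u)=1$. The \emph{load} of $v$ is $y(v):=\sum_u x(v,u)$. To \emph{send} an amount $f$ from $v$ to a neighbor $u$ is to decrease $x(v,u)$ by $f$ and increase $x(u,v)$ by $f$. The orientation that we output directs each edge away from the endpoint with the larger share, breaking ties by identifier. The outdegree of $v$ is thus at most $2y(v)$.

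Each vertex $v$ also has a \emph{weight} $W(v)\ge1$, initially $1$. Between updates, every vertex will satisfy
\begin{equation}
\label{eq:invariant}
  y(v)\le 2B+\frac BL\cdot\log W(v).
\end{equation}
So it suffices to keep all weights below $2^L$. For a threshold $\tau$, let
\[
  m(v,\tau):=\sum_{u:\,W(u)\ge\tau}x(v,u)
\]
be the part of $v$'s load that lies on edges to neighbors of weight at least $\tau$.

Call a vertex \emph{clean} if its weight is at most $2$ and its load is at most $B$. Update $t$ is processed as follows, where $S:=S_t$.
\begin{enumerate}[itemsep=0pt]
\item If $e_t$ is being deleted, remove it together with its shares.
\item While some vertex of $S$ is not clean, perform one of the moves below. The edge $e_t$ takes no part in these moves.
\item If $e_t$ is being inserted, add it and give all of it to one endpoint.
\end{enumerate}
The moves are tried in the following order.

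\paragraph{Raise.}
If some vertex $v\notin S$, at distance less than $\rho+r$ from $e_t$, satisfies $m\bigl(v,W(v)/(2q)\bigr)\ge B/2$, then double $W(v)$.

\paragraph{Lower.}
Otherwise, choose a vertex $s\in S$ that is not clean, and let $\tau:=W(s)/(8q)$. If $m(s,\tau)\le\theta$, then halve $W(s)$.

\paragraph{Push.}
Otherwise $m(s,\tau)>\theta$, and we move load away from $s$ in $r$ steps. All amounts are computed from the shares, loads and weights as they are at the start of the move. Call $v$ a \emph{relay} if $v\notin S$ and $y(v)>B$.
\begin{itemize}[itemsep=0pt]
\item In step $1$, the vertex $s$ sends each neighbor $u$ the amount
\[
  \eps\cdot x(s,u)\cdot\min\left\{1,\frac{\tau}{W(u)}\right\}.
\]
\item A vertex that is not a relay keeps whatever it receives.
\item A relay $v$ that receives an amount in step $i<r$ sends all of it on in step $i+1$, dividing it among its neighbors $u$ in proportion to
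\[
  p(v,u):=x(v,u)\cdot\min\left\{1,\frac{W(v)}{2q\,W(u)}\right\}.
\]
\item A relay $v$ that receives an amount $a$ in step $r$ keeps it. At the end of the move, $W(v)$ is multiplied by $1+La/B$.
\end{itemize}

\medskip
\noindent\textbf{Remark.}
It may seem better to send nothing to heavy neighbors. The analysis, however, gains only from edges that disagree with the reference, and any $\delta$ edges at $s$ might agree with it. Under our rule, all heavy neighbors of $s$ incur the same cost per unit of share, so no $\delta$ of them can account for much of the total.

\begin{lemma}[Relays]
\label{lem:relay}
Let $v$ be a relay that sends load during a push, and let $Z(v):=\sum_u p(v,u)$. Then
\[
  Z(v)\ge\frac B2
  \qquad\text{and}\qquad
  \sum_u\frac{p(v,u)}{Z(v)}\,W(u)\le\frac{W(v)}q .
\]
\end{lemma}

\begin{proof}
The vertex $v$ is reached from $s$ in fewer than $r$ steps, so its distance from $e_t$ is less than $\rho+r$. No raise was possible, so $m(v,W(v)/(2q))<B/2$. Every neighbor $u$ with $W(u)<W(v)/(2q)$ has $p(v,u)=x(v,u)$. Hence $Z(v)\ge y(v)-B/2\ge y(v)/2\ge B/2$. Moreover,
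\[
  \sum_u p(v,u)W(u)\le y(v)\cdot\frac{W(v)}{2q}\le Z(v)\cdot\frac{W(v)}q. \qedhere
\]
\end{proof}

\begin{lemma}[The moves are legal]
\label{lem:legal}
Every move keeps all shares nonnegative and all weights at least $1$, and preserves \eqref{eq:invariant} at all vertices outside $S$.
\end{lemma}

\begin{proof}
A raise only increases a weight. Consider a lowering, and suppose that $W(s)\le2$. Then $y(s)>B$, as $s$ is not clean. Also $\tau<1$, so $m(s,\tau)=y(s)>B>\theta$, a contradiction. Thus only weights greater than $2$ are halved.

In a push, the total amount sent in each step is at most $\eps n$. The source loses at most an $\eps$ fraction of each share. A relay $v$ sends at most $r\eps n\le1$ in total, and at most a fraction $x(v,u)/Z(v)\le x(v,u)$ of this goes to $u$. So no share becomes negative.

A vertex outside $S$ that is not a relay ends with load at most $B+1\le2B$. The load of a relay grows only by the amount $a\le\eps n$ that it receives in step $r$. Since $La/B\le1$, and $\log(1+z)\ge z$ for $0\le z\le1$, the right side of \eqref{eq:invariant} grows by at least $a$.
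\end{proof}

\subsection{The Potential}

Fix any orientation $O$ of the current graph with outdegree at most $\delta$. Call an ordered pair $(v,u)$ of adjacent vertices \emph{good} if $O$ directs their edge from $v$ to $u$, and \emph{bad} otherwise. Each vertex $v$ belongs to at most $\delta$ good pairs $(v,\cdot)$, and so to at most $\delta$ bad pairs $(\cdot,v)$. Define
\[
  \Psi_O:=18\delta\sum_v W(v)+\sum_{(v,u)\text{ bad}}x(v,u)\,g(v,u),
  \qquad
  g(v,u):=2W(u)-\min\left\{W(u),\frac{W(v)}{4q}\right\}.
\]
We have $W(u)\le g(v,u)\le2W(u)$. Furthermore, $g(v,u)$ is nonincreasing in $W(v)$, and it is increasing in $W(u)$ with slope at most $2$. This gives the following.

\begin{observation}
\label{ob:potential}
\leavevmode
\begin{enumerate}[itemsep=0pt]
\item If $W(v)$ grows by $w$, then the first sum and the terms of the pairs $(\cdot,v)$ grow by at most $20\delta w$ in total, and the terms of the pairs $(v,\cdot)$ do not grow.
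\item Sending an amount $f$ from $v$ to $u$ decreases $\Psi_O$ by at least $fW(u)$ if $(v,u)$ is bad, and increases it by at most $2fW(v)$ if $(v,u)$ is good.
\end{enumerate}
\end{observation}

The next lemma holds for every $O$ at once, which is why the algorithm does not need to know the reference.

\begin{lemma}[Every move makes progress]
\label{lem:progress}
Every move decreases $\Psi_O$ by at least $\eps$.
\end{lemma}

\begin{proof}
\emph{Raise.} Let $W$ be the old weight of $v$. For each bad pair $(v,u)$ with $W(u)\ge W/(2q)$, the minimum in $g(v,u)$ grows from $W/(4q)$ to $W/(2q)$. The shares of these pairs add up to at least $B/2-\delta\ge99q\delta$. Their terms therefore decrease by at least $24\delta W$. By Observation~\ref{ob:potential}(1), the other terms increase by at most $20\delta W$. The net decrease is at least $4\delta W\ge1$.

\smallskip
\emph{Lower.} Let $W=8q\tau$ be the old weight of $s$. The first sum decreases by $9\delta W$, and the terms of the pairs $(\cdot,s)$ do not increase. In $g(s,u)$, the minimum changes from $\min\{W(u),2\tau\}$ to $\min\{W(u),\tau\}$. It is unchanged if $W(u)<\tau$, and drops by at most $\tau$ otherwise. So the terms of the pairs $(s,\cdot)$ increase by at most $\theta\tau=8.5\,\delta W$. The net decrease is at least $\delta W/2\ge1$.

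\smallskip
\emph{Push.} We first change the shares with the weights held fixed, and then change the weights. For fixed weights, $\Psi_O$ is linear in the shares, so the effects of the individual transfers add up. Let $a_i(v)$ be the amount received by $v$ in step $i$, and put
\[
  E_i:=\sum_v a_i(v)\,W(v).
\]
We have
\begin{equation}
\label{eq:first}
  E_1=\eps\sum_u x(s,u)\min\{W(u),\tau\}\ \ge\ \eps\tau\cdot m(s,\tau)\ \ge\ 68q\delta\,\eps\tau ,
\end{equation}
and Lemma~\ref{lem:relay} gives $E_{i+1}\le E_i/q$ for all $i<r$. We bound three contributions.

\emph{The first step.} Each of the at most $\delta$ good pairs $(s,u)$ carries an amount of at most $\eps$, and contributes at most $\eps\tau$ to $E_1$. By Observation~\ref{ob:potential}(2), the bad pairs decrease $\Psi_O$ by at least $E_1-\delta\eps\tau$. The good pairs increase it by at most $2\delta\eps W(s)=16q\delta\,\eps\tau$. By \eqref{eq:first}, the net decrease is at least
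\[
  E_1-17q\delta\,\eps\tau\ \ge\ \tfrac34E_1 .
\]

\emph{The later steps.} Here we ignore the gain from bad pairs. When a relay $v$ sends on the amount $a_i(v)$, each good pair $(v,u)$ carries at most $a_i(v)/Z(v)\le2a_i(v)/B$. So these steps increase $\Psi_O$ by at most
\[
  \sum_{i<r}\sum_v\delta\cdot\frac{2a_i(v)}B\cdot2W(v)
  \ =\ \frac{4\delta}B\sum_{i<r}E_i\ \le\ \frac{8\delta}B\,E_1\ \le\ \tfrac14E_1 .
\]

\emph{The new weights.} The weights grow by at most $(L/B)E_r$ in total. By Observation~\ref{ob:potential}(1), this increases $\Psi_O$ by at most
\[
  \frac{20\delta}B\,L\,E_r\ \le\ L\,q^{1-r}E_1\ \le\ \tfrac14E_1 .
\]

Altogether, $\Psi_O$ decreases by at least $E_1/4$. Since $\tau\ge1/(8q)$, this is at least $\eps$ by \eqref{eq:first}.
\end{proof}

As $\Psi_O\ge0$, the loop in step 2 of the update procedure terminates.

\subsection{Dynamic Consequence}

\begin{lemma}[Outdegree]
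\label{lem:outdegree}
After every update, the outdegree is at most $3600q^2\alpha$.
\end{lemma}

\begin{proof}
Let $O_0,\ldots,O_T$ be the reference of Theorem~\ref{thm:reference}. Initially $\Psi_{O_0}=18\delta n$. Consider update $t$. Removing an edge does not increase $\Psi_{O_{t-1}}$, and by Lemma~\ref{lem:progress} neither do the moves. When the moves end, every vertex of $S_t$ has weight at most $2$.

Now insert $e_t$, if it is a new edge, and replace $O_{t-1}$ by $O_t$. Only edges with both endpoints in $S_t$ can change their contribution to the potential. There are at most $n^2/2$ of them, and afterwards each contributes at most $4$. Hence
\[
  \Psi_{O_t}\le18\delta n+2n^2t
\]
after update $t$. It follows that every weight is at most $n+n^2T\le2N^3\le2^L$.

Inequality \eqref{eq:invariant} holds after every update: outside $S_t$ by Lemma~\ref{lem:legal}, and inside $S_t$ because the loads there are at most $B+1$. So all loads are at most $3B$, and the outdegree is at most $6B=3600q^2\alpha$.
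\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $C:=14400$ and $q:=\lfloor\sqrt{\Delta/(3600\alpha)}\rfloor\ge2$. By Lemma~\ref{lem:outdegree}, the outdegree is at most $\Delta$. Since $\log q=\Omega(\log(\Delta/\alpha))$, we have
\[
  R:=\rho+r=O\!\left(1+\frac{\log\log N}{\log(\Delta/\alpha)}\right).
\]

Each processor stores its weight and the shares of its incident edges. The update procedure reads and changes only data stored within distance $R$ of $e_t$. After an update, each endpoint of $e_t$ collects the data within distance $3R$ of itself.

Suppose that the two endpoints are within distance $2R$ of each other, as is always the case after an insertion. Then the one with the smaller identifier has all the relevant data. It simulates the update procedure and distributes the result. Otherwise, the balls of radius $R$ around the two endpoints are disjoint, and no move in one ball reads or changes data in the other. Each endpoint then simulates the moves in its own ball, which has the same outcome as processing the two balls in turn. In both cases the update takes $O(R)$ rounds.
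\end{proof}

\section{A Matching Lower Bound}
\label{sec:lower}

In $r$ rounds, only processors within distance $r$ of the inserted edge can wake up. Thus an $r$-round algorithm is \emph{$r$-local} in the following sense. The new states of these processors are a function of the inserted edge, their old states, and their incident edges, and all other states are unchanged. We regard the identifier and the random bits of a processor as part of its initial state. We also extend the function arbitrarily to inputs that cannot occur in a legal execution, so that the algorithm can be run on any graph. An algorithm that may exceed $r$ rounds is stopped after $r$ rounds.

The plan is to run the algorithm on a dense graph of high girth, where it must fail. For a suitable order of insertions, the failure depends only on a part of the graph that has no cycles.

\subsection{Scheduling the Insertions}

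Let $H$ be a $d$-regular graph, with $d\ge3$. For an edge $e$ of $H$, let $U(e)$ be the set of vertices within distance $r$ of $e$. The set $U(e)$ meets $U(e')$ for fewer than $M:=d^{2r+3}$ edges $e'$. So we can color the edges with $M$ colors such that edges of the same color have disjoint sets $U(\cdot)$. Order the edges by color, breaking ties arbitrarily.

The \emph{blow-up} of a subgraph $F\subseteq H$ replaces each vertex by $\alpha$ copies, and each edge by the complete bipartite graph between the copies of its endpoints. The \emph{execution on $F$} inserts this blow-up, going through the edges of $F$ in the above order and using a fixed order for the $\alpha^2$ copies of each edge. All executions use the same processors and the same random bits.

If $F$ is a forest, its blow-up has arboricity at most $\alpha$. Indeed, root the forest and order the copies by depth; then each has at most $\alpha$ earlier neighbors.

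\begin{lemma}[Dependency radius]
\label{lem:radius}
Let $v$ be a vertex of $H$, and suppose that $F$ contains every edge of $H$ within distance $i(2r+1)$ of $v$. Then after the first $i$ colors, the copies of $v$ have the same states and incident edges in the executions on $F$ and on $H$.
\end{lemma}

\begin{proof}
We use induction on $i$; the case $i=0$ is trivial. In either execution, inserting the copies of an edge $e$ reads and changes only the copies of vertices in $U(e)$. If no edge $e$ of color $i$ has $v\in U(e)$, the claim follows from the induction hypothesis.

Otherwise there is exactly one such edge $e$, and it belongs to $F$. Every vertex of $U(e)$ is within distance $2r+1$ of $v$. By the induction hypothesis, before color $i$ the two executions agree on the copies of all these vertices. No other edge of color $i$ affects them, so the executions still agree on them afterwards.
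\end{proof}

For an edge $uv$ of $H$, let $F_{uv}$ consist of the edges within distance $M(2r+1)$ of $u$ or $v$. By Lemma~\ref{lem:radius}, the copies of $u$ and $v$ end in the same states in the executions on $F_{uv}$ and on $H$. If the girth of $H$ is at least
\[
  \gamma:=2M(2r+1)+5=d^{O(r+1)},
\]
then $F_{uv}$ is a forest, and the execution on it is legal.

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $d:=2\lfloor\Delta/\alpha\rfloor+2$. By a theorem of Erd\H{o}s and Sachs~\cite{ES63}, there is a $d$-regular graph $H$ with girth at least $\gamma$ and $d^{O(\gamma)}$ vertices. This number is $\exp(d^{O(r+1)})$, which is at most $n^{1/10}$ if $c$ is small enough. Then $H$ has at most $n^{1/5}$ edges, and its blow-up has at most $n^{1/5}$ vertices.

The blow-up of $H$ has $\alpha d/2>\Delta$ edges per vertex. Hence, for every choice of the random bits, at the end of the execution on $H$ either some processor lists more than $\Delta$ outgoing edges, or some edge is listed by neither endpoint. In both cases, the failure is visible in the states of the copies of $u$ and $v$, for some edge $uv$ of $H$. By averaging, some fixed edge $uv$ exhibits a failure with probability at least $n^{-1/5}$. The same failure then occurs, with the same probability, in the legal execution on $F_{uv}$.

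Finally, form $\lfloor n^{4/5}\rfloor$ disjoint blocks of processors, each large enough to hold the blow-up of $H$. Apply the argument to each block, and concatenate the resulting insertion sequences. The blocks never communicate and use independent random bits. So the algorithm succeeds in all of them with probability at most
\[
  \bigl(1-n^{-1/5}\bigr)^{\lfloor n^{4/5}\rfloor}=e^{-\Omega(n^{3/5})}. \tag*{$\square$}
\]

\section{Extension to Forest Decompositions, Labels, and Colorings}
\label{sec:apps}

\begin{proof}[Proof of Corollary~\ref{cor:apps}]
Maintain outdegree $\Delta=C\alpha$ by Theorem~\ref{thm:upper}. Each update changes the orientation only within distance $O(\log\log n)$.

The adjacency label of a vertex consists of its identifier and those of its out-neighbors. For the decomposition we proceed as in~\cite{PPS16}. Each vertex numbers its outgoing edges from $1$ to $\Delta$, and we split each number class according to whether the head or the tail has the larger identifier. Each of the $2\Delta$ classes has outdegree at most $1$ and no directed cycle, so it is a forest.

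Given an orientation of outdegree $\Delta$, Linial's algorithm computes a proper $O(\Delta^2)$-coloring deterministically in $O(\log^* n)$ rounds~\cite{Lin92,BE08}. We maintain the output of this algorithm. The color of a vertex depends only on its oriented neighborhood of radius $O(\log^* n)$. So it suffices to recompute the colors within distance $O(\log\log n+\log^* n)$ of each update.

For the lower bound, fix $k$. There is a constant $d$ such that, for every $\gamma$, some $d$-regular graph $H$ with $d^{O(\gamma)}$ vertices has girth at least $\gamma$ and chromatic number greater than $k$; the nonbipartite Ramanujan graphs of~\cite{LPS88} have these properties. Apply Section~\ref{sec:lower} to this graph, with $\alpha=1$. The execution on $H$ always ends with an edge $uv$ whose endpoints do not have two distinct colors from $\{1,\ldots,k\}$. The same then happens in the execution on the forest $F_{uv}$, and the rest of the proof is unchanged.
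\end{proof}

\section{Concluding Remarks and Open Questions}
\label{sec:conclusion}

We showed that a network of arboricity $\alpha$ can restore outdegree $O(\alpha)$ within distance $O(\log\log n)$ of every update, and that \EMPH{no smaller radius suffices}. The two bounds agree for every outdegree above a constant multiple of the arboricity.

The main question left open is \EMPH{communication}. Our repair cleans a whole ball, which may be large when degrees are large. Can $O(\log\log n)$ rounds be achieved with polylogarithmically many short messages? This would combine our round bound with a message bound close to that of the random walk paradigm.

Our upper bound also depends, doubly logarithmically, on the number of updates. This dependence enters twice: through the number of time scales in Layer I, and through the growth of the potential in Layer II. Can it be removed, or can an exponentially long sequence force $\Omega(\log n)$ rounds? Finally, how close to $\alpha$ can the outdegree be? For example, can outdegree $2$ be maintained in forests, or outdegree $4$ in outerplanar graphs, with $O(\log\log n)$ rounds per update?

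\end{document}
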